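\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Generalized Tur\'an numbers for a path and a clique:\\ all orders and all extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,K_r,\cF)$ be the largest number of $r$-cliques in an $n$-vertex graph containing no member of the family $\cF$. Fang, Zhu and Chen found $\ex(n,K_r,\{P_k,K_m\})$ for $r\le\lfloor k/2\rfloor$ and large $n$, apart from an exceptional case. We determine this number for all $n,r,k$ and $m$, together with all extremal graphs, both with and without the requirement of connectivity. We do the same when the path is replaced by the family of cycles of length at least $k$. This completes results of Katona and Xiao and of Dou, Ning and Peng, and answers questions of Dawkins and Kirsch.
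\end{abstract}

\section{Introduction}\label{sec1}

For a family $\cF$ of graphs, a graph is $\cF$-free if none of its subgraphs belongs to $\cF$. Write $N_r(G)$ for the number of copies of $K_r$ in $G$. The generalized Tur\'an number $\ex(n,K_r,\cF)$, a special case of the function studied by Alon and Shikhelman \cite{AS}, is the maximum of $N_r(G)$ over $\cF$-free graphs $G$ of order $n$. The maxima over connected and over $2$-connected graphs are denoted by $\ex_{con}(n,K_r,\cF)$ and $\ex_{2con}(n,K_r,\cF)$. Throughout, $2\le r<m$.

We first name the graphs that will appear. The complete graph, the path and the edgeless graph of order $n$ are $K_n$, $P_n$ and $I_n$, and $\cC_{\ge k}$ is the family of cycles of length at least $k$. The Tur\'an graph $T(n,p)$ is the balanced complete $p$-partite graph of order $n$; it is $K_n$ when $n\le p$. We write $\cup$ for disjoint union and $\vee$ for join. A double star is a tree with exactly two vertices that are not leaves. With $\delta_k=\lfloor k/2\rfloor-1$, put
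\[
H_n(m,k)=\begin{cases}
K_{\delta_k}\vee(K_2\cup I_{n-\delta_k-2}),&\text{if $k$ is odd and } m\ge\delta_k+3,\\
T(\delta_k,m-2)\vee I_{n-\delta_k},&\text{otherwise.}
\end{cases}
\]
For odd $k$ this graph has two variants.
\begin{itemize}
\item If $m-2\le\delta_k\le 2m-5$, then $H_n^-(m,k)$ arises from $T(\delta_k,m-2)\vee(K_2\cup I_{n-\delta_k-2})$ by removing one edge between the $K_2$ and a one-vertex part of $T(\delta_k,m-2)$.
\item If $m-2\le\delta_k\le 2m-6$ and $r=2$, then $H_n^*(m,k)=T(\delta_k,m-3)\vee(K_2\cup I_{n-\delta_k-2})$.
\end{itemize}

Erd\H{o}s and Gallai \cite{EG} bounded the number of edges in $P_k$-free and in $\cC_{\ge k}$-free graphs. Exact results for paths are due to Faudree and Schelp \cite{FS}, and, for connected graphs, to Kopylov \cite{Kop} and Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS}. Kopylov also settled the $2$-connected problem for cycles. Luo \cite{Luo} and Chakraborti and Chen \cite{CC} extended these results from edges to cliques.

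Katona and Xiao \cite{KX} began the study of graphs that avoid both $P_k$ and $K_m$, for $r=2$ and large $n$. Fang, Zhu and Chen proved a conjecture of theirs as part of the following theorem.

\begin{theo}[Fang, Zhu and Chen \cite{FZC}]\label{FZC}
Let $k>m$, $r\le\delta_k+1$ and
\[
\lambda=N_r(T(k-1,m-1))-(k-1)N_{r-1}(T(\delta_k,m-2)).
\]

{\rm(1)} If $n$ is sufficiently large, then $\ex_{con}(n,K_r,\{P_k,K_m\})=N_r(H_n(m,k))$.

{\rm(2)} If $\lambda<0$ and $n$ is sufficiently large, then $\ex(n,K_r,\{P_k,K_m\})=N_r(H_n(m,k))$.

{\rm(3)} If $\lambda\ge0$, then $\ex(n,K_r,\{P_k,K_m\})\le\frac n{k-1}N_r(T(k-1,m-1))$, with equality if $(k-1)\mid n$.
\end{theo}

Independently, Dou, Ning and Peng obtained the number of edges for all $n$, provided that the forbidden clique is large.

\begin{theo}[Dou, Ning and Peng \cite{DNP}]\label{DNP}
Let $\lfloor k/2\rfloor+1\le m<k\le n$ and $n=q(k-1)+s$ with $0\le s\le k-2$. Put $u=qN_2(T(k-1,m-1))+N_2(T(s,m-1))$. Then $\ex(n,K_2,\{P_k,K_m\})$ equals $u$ if $k$ is odd, and $\max\{u,N_2(H_n(m,k))\}$ if $k$ is even.
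\end{theo}

They also found $\ex(n,K_2,\cC_{\ge k}\cup\{K_m\})$ and its $2$-connected version for all $n$ when $m\ge\lfloor(k-1)/2\rfloor+2$. For smaller $m$ they needed $n\ge k^3/4$ and $n\ge k^2/2$, respectively. Recently, Dawkins and Kirsch \cite{DK} asked for the maximum number of edges or cliques in $K_m$-free graphs that are $P_k$-free or have bounded circumference. They also asked for the maximum number of edges in connected non-traceable and in $2$-connected non-Hamiltonian $K_m$-free graphs, which is the case $n=k$ of the connected and $2$-connected problems.

In this paper we solve these problems for all values of the parameters. We assume $n\ge k$, since otherwise only $K_m$ matters and Zykov's theorem \cite{Zyk} applies. Paths with $k\le3$ and cycles with $k\le4$ are trivial and are omitted.

Let $\cH^1_n(m,k)$ consist of $H_n(m,k)$, of $H^-_n(m,k)$ and $H^*_n(m,k)$ whenever they are defined, and, if $(k,m)=(5,3)$, of all double stars of order $n$. Let $\cH^2_n(m,k)$ consist of $H_n(m,k+1)$, of $H^-_n(m,k+1)$ and $H^*_n(m,k+1)$ whenever they are defined, and, if $(k,m)=(6,4)$, of all graphs $K_1\vee S$ with $S$ a double star of order $n-1$. For $b\in\{1,2\}$, let $\cL^b_n(m,k)$ consist of the $K_m$-free graphs obtained from $T(k-2,m-1)$ by choosing $b$ of its vertices and adding $n-k+2$ new vertices adjacent to exactly these. If $b=2$ and $r=3$, the two chosen vertices are required to be adjacent. All members of $\cL_n^b(m,k)$ have the same number of copies of $K_r$, and $L^b_n(m,k)$ stands for any of them.

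\begin{theo}\label{con}
For $n\ge k\ge4$,
\[
\ex_{con}(n,K_r,\{P_k,K_m\})=\max\{N_r(L^1_n(m,k)),\,N_r(H_n(m,k))\}.
\]
If $r\le k-2$, the extremal graphs are the members of $\cL^1_n(m,k)\cup\cH^1_n(m,k)$ attaining this value.
\end{theo}

\begin{theo}\label{gen}
Let $n\ge k\ge4$ and $n=q(k-1)+s$ with $0\le s\le k-2$. Then
\[
\ex(n,K_r,\{P_k,K_m\})=\max\{qN_r(T(k-1,m-1))+N_r(T(s,m-1)),\,N_r(H_n(m,k))\}.
\]
If $r\le k-1$, the extremal graphs are those of the following graphs that attain this value:

{\rm(1)} $qT(k-1,m-1)\cup T(s,m-1)$, where for $s<r$ any graph of order $s$ may replace $T(s,m-1)$;

{\rm(2)} $(q-1)T(k-1,m-1)\cup 2T(k-2,m-1)$, if $s=k-3$ and $(m-1)\mid(k-2)$;

{\rm(3)} $jT(k-1,m-1)\cup H$, where $j\ge0$, $n-j(k-1)\ge k$ and $H\in\cH^1_{n-j(k-1)}(m,k)$.
\end{theo}

\begin{theo}\label{cyc}
Let $n\ge k\ge5$, $\cF'=\cC_{\ge k}\cup\{K_m\}$ and $n-1=q(k-2)+s$ with $0\le s\le k-3$.

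{\rm(1)} $\ex_{2con}(n,K_r,\cF')=\max\{N_r(L^2_n(m,k)),\,N_r(H_n(m,k+1))\}$. If $r\le k-2$, the extremal graphs are the members of $\cL^2_n(m,k)\cup\cH^2_n(m,k)$ attaining this value.

{\rm(2)} $\ex(n,K_r,\cF')=\max\{qN_r(T(k-1,m-1))+N_r(T(s+1,m-1)),\,N_r(H_n(m,k+1))\}$.
\end{theo}

The extremal graphs for Theorem \ref{cyc}(2) are described by their blocks in Theorem \ref{pieces}. For the values of $r$ excluded from the descriptions above, the maximum is $0$.

\begin{remark}
In the exceptional case $\lambda\ge0$ of Theorem \ref{FZC}, the first term in Theorem \ref{gen} is the exact value for every $n$. If $\lambda<0$, the second term is the larger one as soon as
\[
q|\lambda|>\delta_kN_{r-1}(T(\delta_k,m-2))-N_r(T(\delta_k,m-2)).
\]
Both facts are verified at the end of Section \ref{sec4}.
\end{remark}

\begin{remark}
The graph $H_n^*(m,k)$ is missing from the list of extremal graphs for large $n$ given in \cite{FZC}. For example, $H_n^*(4,7)=I_2\vee(K_2\cup I_{n-4})$ is connected and $\{P_7,K_4\}$-free, and it has $2n-3$ edges, as many as $H_n(4,7)$.
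\end{remark}

Our starting point is Kopylov's disintegration method \cite{Kop}, which Luo \cite{Luo} combined with convexity to count cliques. The method needs an edge-maximal graph. In \cite{DNP} the graph is taken maximal subject to both prohibitions, and that argument requires $m$ to be large. We add edges without regard to $K_m$, keep only the resulting vertex ordering, and count cliques in the original graph. The bound obtained directly in this way is too large when $m$ is small. It becomes sharp once the ordering is cut at the point where $H_n(m,k)$ is itself a Tur\'an graph.

Section \ref{sec2} contains the tools and a notation that treats paths and cycles together. Section \ref{sec3} gives two structural results in which $K_m$ plays no role. Theorems \ref{con}, \ref{gen} and \ref{cyc} are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $|G|$ for the order of $G$, and $d_P(v)$ for the number of neighbors of $v$ on a path $P$. We set $N_0(G)=1$ and $N_{-1}(G)=0$. Besides Menger's theorem, we use the fact that adding a vertex with at least $t$ neighbors to a $t$-connected graph keeps it $t$-connected.

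\begin{lem}[Zykov \cite{Zyk}]\label{zykov}
If $G$ is $K_{p+1}$-free of order $x$, then $N_j(G)\le N_j(T(x,p))$ for all $j$. If $2\le j\le\min\{p,x\}$, then equality holds only for $G\cong T(x,p)$.
\end{lem}

\begin{lem}[Kopylov \cite{Kop}]\label{kop}
If $P$ is a path with ends $x$ and $y$ in a $2$-connected graph, then the graph has a cycle of length at least $\min\{|P|,\,d_P(x)+d_P(y)\}$.
\end{lem}

For integers $x\ge0$, define
\[
\varphi(x)=N_r(T(x,m-1)),\qquad \tau(x)=N_{r-1}(T(x,m-2)),\qquad \rho(x)=x-\left\lfloor\frac x{m-1}\right\rfloor .
\]

\begin{lem}\label{convex}
We have $\varphi(x+1)-\varphi(x)=\tau(\rho(x))$. The functions $\varphi$ and $\tau$ vanish at $0$ and are nondecreasing and convex. Moreover, $\varphi(x+1)>\varphi(x)$ if and only if $x\ge r-1$, and $\tau(x+1)>\tau(x)$ if and only if $x\ge r-2$.
\end{lem}

\begin{proof}
Adding a vertex to a smallest part of $T(x,m-1)$ produces $T(x+1,m-1)$, and the neighborhood of the new vertex induces $T(\rho(x),m-2)$. This is the identity. The function $\rho$ is nondecreasing, and $\rho(x)\ge r-1$ if and only if $x\ge r-1$. Hence the claims for $\varphi$ follow from those for $\tau$. If $r=2$, then $\tau(x)=x$. If $r\ge3$, then $\tau$ is the function $\varphi$ for the parameters $(r-1,m-1)$, and we use induction on $r$.
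\end{proof}

Call an ordering $v_1,\dots,v_n$ of $V(G)$ a \emph{$(y,a)$-ordering} if each $v_j$ with $j>y$ has at most $a$ neighbors among $v_1,\dots,v_{j-1}$.

\begin{lem}\label{count}
If a $K_m$-free graph $G$ of order $n\ge y$ has a $(y,a)$-ordering, then $N_r(G)\le\varphi(y)+(n-y)\tau(a)$.
\end{lem}

\begin{proof}
Count each clique at its last vertex. Apply Lemma \ref{zykov} to the first $y$ vertices, and to the set of earlier neighbors of each $v_j$ with $j>y$, which induces a $K_{m-1}$-free graph.
\end{proof}

From now on $b\in\{1,2\}$ and $k\ge b+3$. Let $\cF=\{P_k\}$ if $b=1$, and $\cF=\cC_{\ge k}$ if $b=2$. For $n\ge k$, let $\cG_n$ be the class of $b$-connected $\cF$-free graphs of order $n$. Put
\[
c=k+b-2,\qquad t=\lfloor(c-1)/2\rfloor=\delta_{c+1}.
\]
Then $b\le t$, $c\in\{2t+1,2t+2\}$, $c-b=k-2$ and $c\le n$. We abbreviate $H_n(m,c+1)$, $H^-_n(m,c+1)$, $H^*_n(m,c+1)$, $\cH_n^b(m,k)$ and $\cL^b_n(m,k)$ to $H_n$, $H_n^-$, $H_n^*$, $\cH_n$ and $\cL_n$.

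For $1\le a\le t$, let $Q_n(a)=K_a\vee(K_{c-2a}\cup I_{n-c+a})$. Removing the $K_a$ cuts a path into at most $a+1$ subpaths, and a cycle meeting it into at most $a$. So paths in $Q_n(a)$ have at most $c$ vertices and cycles at most $c-1$, and $Q_n(a)$ is $\cF$-free. The graphs $H_n$, $H_n^-$ and $H_n^*$ are $t$-connected $(m-1)$-partite subgraphs of $Q_n(t)$, and the members of $\cL_n$ are $b$-connected subgraphs of $Q_n(b)$. The members of $\cH_n$ defined by double stars are checked directly. Thus all members of $\cH_n\cup\cL_n$ are $K_m$-free and lie in $\cG_n$.

\section{Graphs without long paths or cycles}\label{sec3}

Both results of this section are proved for $b=2$ first. For $b=1$ we pass from $G\in\cG_n$ to $G^+=G\vee K_1$, whose new vertex is called $v^*$. The graph $G^+$ is $2$-connected and $\cC_{\ge k+1}$-free, and its order is $n+1\ge k+1$. Its parameters are $c+2$ and $t+1$ in place of $c$ and $t$.

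The first result is what Kopylov's argument \cite{Kop} yields; see also \cite{FKL,Luo}. We include the proof in the form that we need.

\begin{theo}\label{order}
Let $G\in\cG_n$. There is an integer $a$ with $b\le a\le t$ such that $G$ has a $(c-a,a)$-ordering and, if $a=b<t$, also $G\subseteq Q_n(b)$.
\end{theo}

\begin{proof}
Let $b=2$, so $c=k$. The conclusion passes to spanning subgraphs, so we may assume that $G$ is edge-maximal $\cC_{\ge k}$-free. Then any two nonadjacent vertices are the ends of a path with at least $k$ vertices.

\medskip\noindent\textbf{Claim.} If $X,Y\subseteq V(G)$ and $\delta(G[X])+\delta(G[Y])\ge k$, then any distinct $x\in X$ and $y\in Y$ are adjacent.

\medskip
Otherwise, choose a longest path $P$ whose ends $x\in X$ and $y\in Y$ are nonadjacent. Then $|P|\ge k$. Suppose $x$ has a neighbor $x'\in X$ outside $P$. If $x'y$ is an edge, we get a cycle of length more than $k$, and if not, we contradict the choice of $P$. So all neighbors of $x$ in $X$ lie on $P$, and likewise all neighbors of $y$ in $Y$. Lemma \ref{kop} now gives a cycle of length at least $k$. This proves the claim.

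Let $W_d$ be the set that remains after repeatedly deleting vertices of degree at most $d$. It is the largest set inducing a graph of minimum degree greater than $d$. If $W_t=\varnothing$, take $a=t$ and reverse the order of deletion.

Otherwise $W=W_t$ is a clique, by the claim with $X=Y=W$, and $|W|\ge t+2$. Since $G$ is $2$-connected and $n\ge k$, a clique of order at least $k-1$ would give a cycle of length at least $k$. Hence $a=k-|W|$ satisfies $2\le a\le t$, and $W\subseteq W_a$. By the claim with $X=W$ and $Y=W_a$, a vertex of $W_a\setminus W$ would be adjacent to all of $W$, contrary to the maximality of $W$. Thus $W_a=W$. Listing $W$ first and then the deleted vertices in reverse order gives a $(k-a,a)$-ordering.

Suppose further that $a=2$, so $|W|=k-2$. A component of $G-W$ with at least two vertices would be joined to $W$ by two disjoint edges, giving a cycle of length at least $k$. So $G-W$ is edgeless. If two of its vertices were adjacent to different pairs of vertices of $W$, we could insert both into a Hamiltonian cycle of $G[W]$ that uses these two pairs as edges. As $|G-W|\ge2$ and $\delta(G)\ge2$, all vertices of $G-W$ have the same two neighbors. That is, $G\subseteq Q_n(2)$.

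Now let $b=1$. We obtain a $(c+1-a,a+1)$-ordering of $G^+$ with $1\le a\le t$. Since $c+1-a>a+1$, the vertex $v^*$ is among its first $c+1-a$ vertices. Deleting $v^*$ leaves a $(c-a,a)$-ordering of $G$. If $a=1<t$, then $G^+\subseteq K_2\vee(K_{k-3}\cup I_{n-k+2})$. Here $v^*$ must lie in the $K_2$, so $G\subseteq Q_n(1)$.
\end{proof}

The second result is needed only for the extremal graphs. Descriptions of this kind under a minimum degree condition appear in \cite{FZC,ZGH}. High connectivity allows a short direct proof.

\begin{theo}\label{high}
Let $G\in\cG_n$ be $t$-connected. Then one of the following holds:

{\rm(1)} there is a set $A$ of $t$ vertices such that $G-A$ has at most $c-2t-1$ edges;

{\rm(2)} $t=b$, $c=2t+2$, and deleting some $b-1$ vertices from $G$ leaves a double star.
\end{theo}

\begin{proof}
Let $b=2$, and let $C$ be a longest cycle, so $|C|\le c-1\le 2t+1$ and $|C|<n$. Let $D$ be a component of $G-C$, and let $A$ be the set of its neighbors on $C$. No two vertices of $A$ are consecutive on $C$. So $A$ is a cut set, and $|A|\ge t$. It follows that $|A|=t$ and that $C-A$ consists of $t$ segments. All of them are single vertices, except that one is an edge $xy$ when $|C|=2t+1$, in which case $c=2t+2$.

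The two vertices of $A$ next to a one-vertex segment cannot have distinct neighbors in $D$, as $C$ could then be lengthened. There are at least $t-1$ such segments, so all vertices of $A$ have the same unique neighbor $u$ in $D$. By $2$-connectivity, $D=\{u\}$. We have shown that every vertex outside any longest cycle has exactly $t$ neighbors, all on that cycle.

By the maximality of $C$, the successors on $C$ of the vertices of $A$ form an independent set, and so do their predecessors. A one-vertex segment $w$ belongs to both sets, so it has no neighbor in $C-A$. Replacing $w$ by $u$ gives a longest cycle that avoids $w$. Hence $N(w)=A$. Let $R$ consist of $u$ and the one-vertex segments. Then $|R|\ge t$, and every vertex of $R$ has neighborhood $A$.

If $|C|=2t$, or if neither $x$ nor $y$ has a neighbor outside $C$, then (1) holds. So let $C$ contain the subpath $zxyz'$ with $z,z'\in A$, and by symmetry let $v\notin V(C)$ be adjacent to $x$. Then $v$ is adjacent to neither $z$ nor $y$, and so $N(v)=(A\setminus\{z\})\cup\{x\}$.

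If $t\ge3$, choose $z''\in A\setminus\{z,z'\}$. Extend $z''vxyz'$ by a path from $z'$ to $z''$ that alternates between $A$ and $R$ and covers $A$. This is a cycle of length $2t+2$, a contradiction. So $t=2$, and $C=zxyz'wz$ for some $w$. If $zy$ were an edge, $zyxvz'wz$ would be a $6$-cycle. If $y$ had a neighbor $v'$ outside $C$, then $N(v')=\{z,y\}$, and $zv'yxvz'wz$ would be a $7$-cycle. Hence every vertex outside $C$ has neighborhood $\{z,z'\}$ or $\{x,z'\}$, and $G-z'$ is a double star with centers $z$ and $x$. Thus (2) holds.

For $b=1$, apply this to the $(t+1)$-connected graph $G^+$. In outcome (1) the set of $t+1$ vertices contains $v^*$, because otherwise $v^*$ has $n-t-1\ge2$ neighbors outside it. In outcome (2) the deleted vertex is $v^*$, because no vertex of a double star is adjacent to all the others. In both cases the conclusion for $G$ follows.
\end{proof}

\section{Generalized Tur\'an numbers}\label{sec4}

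Define
\[
h_0(x)=N_r(T(t,m-2))+(x-t)\tau(t),\qquad h(x)=h_0(x)+\eps,
\]
where $\eps=\binom t{r-2}$ if $c$ is even and $m\ge t+3$, and $\eps=0$ otherwise. Then $N_r(H_x)=h(x)$ for $x\ge t+2$. Also put
\[
f_n(a)=\varphi(c-a)+(n-c+a)\tau(a)\qquad(0\le a\le t),
\]
so that every member of $\cL_n$ has $f_n(b)$ copies of $K_r$. The point at which we shall cut the ordering is
\[
\ell=\begin{cases}t+2,&\text{if $c$ is even and } m\ge t+3,\\ t+1+\lfloor t/(m-2)\rfloor,&\text{otherwise.}\end{cases}
\]
In the first case $T(\ell,m-1)=K_{t+2}$, and in the second $T(\ell,m-1)=T(t,m-2)\vee I_{\ell-t}$. In both cases $T(\ell,m-1)$ is $t$-connected, and
\begin{equation}\label{ell}
c-t\le\ell\le c,\qquad h(x)=\varphi(\ell)+(x-\ell)\tau(t).
\end{equation}

\begin{lem}\label{tconn}
Suppose $h(n)>0$, and let $G\in\cG_n$ be $K_m$-free and $t$-connected. Then $N_r(G)=h(n)$ if and only if $G\in\cH_n$.
\end{lem}

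\begin{proof}
Suppose first that Theorem \ref{high}(2) holds. If $b=1$, then $G$ is a double star, and $N_r(G)=h(n)$ exactly when $m=3$. If $b=2$, then $G\subseteq K_1\vee S$ for a double star $S$. The graph $K_1\vee S$ has $2n-3$ edges, $n-2$ triangles and no $K_4$. For $m\ge5$ these counts are smaller than those of $H_n$. For $m=4$ they equal those of $H_n$, and every edge lies in a triangle, so equality means $G=K_1\vee S$. For $m=3$, the vertex of the $K_1$ is adjacent to all leaves of $S$ by $2$-connectivity, and hence to neither center. Then $G$ has $2n-5<2n-4=h(n)$ edges.

Now let $A$ be as in Theorem \ref{high}(1), and let $F=G[A]$. Since $\delta(G)\ge t$, every isolated vertex of $G-A$ is adjacent to all of $A$. Such a vertex exists, so $F$ is $K_{m-1}$-free. By Lemma \ref{zykov}, for $n'>t$,
\begin{equation}\label{join}
N_r(F\vee I_{n'-t})=N_r(F)+(n'-t)N_{r-1}(F)\le h_0(n').
\end{equation}
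If $r\le t+1$, equality holds only for $F\cong T(t,m-2)$. Indeed, we apply the uniqueness in Lemma \ref{zykov} with $j=r-1$ if $r\ge3$, and with $j=2$ if $r=2$; for $m=3$ or $t=1$ there is nothing to prove.

If $G-A$ has no edge, then $N_r(G)=h(n)>0$ forces $\eps=0$, $r\le t+1$ and $F\cong T(t,m-2)$. So $G\cong H_n$. We may therefore assume that $G-A$ has a single edge $xy$, and $c=2t+2$.

If $m\ge t+3$, then $G\subseteq H_n$, and $r\le t+2$ since $h(n)>0$. Every edge of $H_n$ inside $A\cup\{x,y\}$ lies in a $K_r$, and all its other edges belong to $G$. So equality means $G=H_n$. Let now $m\le t+2$. Then $\eps=0$ and $r\le t+1$.

\medskip\noindent\textbf{Case 1.} One of $x,y$, say $x$, is not adjacent to some $z\in A$.

\medskip
Then $N(x)=(A\setminus\{z\})\cup\{y\}$, and $G-x\subseteq F\vee I_{n-1-t}$. So $N_r(G)\le h_0(n-1)+\tau(t)=h(n)$. Equality forces $F\cong T(t,m-2)$. It also forces $y$ to be adjacent to all of $A$, as each edge of $F\vee I_{n-1-t}$ then lies in a $K_r$. Now $F-z$ is $K_{m-2}$-free, so $\{z\}$ is a part of $F$. Thus $t\le2m-5$ and $G\cong H_n^-$. Conversely, in $H_n^-$ the set $N(x)$ induces $T(t,m-2)$, so equality holds.

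\medskip\noindent\textbf{Case 2.} Both $x$ and $y$ are adjacent to all of $A$.

\medskip
Then $F$ is $K_{m-2}$-free, and $m\ge4$. With $F_1=T(t,m-3)$, Lemma \ref{zykov} gives
\[
N_r(G)\le N_r(F_1)+(n-t)N_{r-1}(F_1)+N_{r-2}(F_1).
\]
A largest part of $F_1$ has $\sigma\ge2$ vertices. Let $F_0$ be obtained from $F_1$ by deleting this part, and $F_2$ by splitting it into two parts of sizes $1$ and $\sigma-1$. Then
\[
N_j(F_2)-N_j(F_1)=(\sigma-1)N_{j-2}(F_0),\qquad N_{r-2}(F_1)=N_{r-2}(F_0)+\sigma N_{r-3}(F_0).
\]
Applying (\ref{join}) to $F_2$, we obtain
\[
h(n)-N_r(G)\ge(\sigma-2)N_{r-2}(F_0)+\big((n-t)(\sigma-1)-\sigma\big)N_{r-3}(F_0).
\]
If $r\ge3$, the right side is positive, because $n-t\ge3$ and $F_0$ has $m-4\ge r-3$ nonempty parts. If $r=2$, then $N_2(G)=h(n)$ forces $F\cong F_1$ and $\sigma=2$, that is, $t\le2m-6$ and $G\cong H_n^*$. Conversely, if $\sigma=2$, then $F_2=T(t,m-2)$, and $H_n^*$ has $h(n)$ edges.
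\end{proof}

\noindent\textbf{Proof of Theorems \ref{con} and \ref{cyc}(1).}
Put $M=\max\{f_n(b),h(n)\}$. The graphs in $\cL_n$ and the graph $H_n$ give the lower bound $M$. Let $G\in\cG_n$ be $K_m$-free, take $a$ from Theorem \ref{order}, and put $a_0=c-\ell$. By (\ref{ell}), $0\le a_0\le t$.

If $a\ge a_0$, then a $(c-a,a)$-ordering is also an $(\ell,t)$-ordering. By Lemma \ref{count} and (\ref{ell}),
\begin{equation}\label{big}
N_r(G)\le\varphi(\ell)+(n-\ell)\tau(t)=h(n).
\end{equation}
Suppose $a<a_0$. The function $f_n$ is convex, since $\varphi(c-a)$ is convex in $a$, and $(n-c+a)\tau(a)$ is a product of nonnegative nondecreasing convex functions. Moreover, $f_n(a_0)=\varphi(\ell)+(n-\ell)\tau(a_0)\le h(n)$. Hence
\begin{equation}\label{small}
N_r(G)\le f_n(a)\le\max\{f_n(b),f_n(a_0)\}\le M.
\end{equation}
This proves both formulas.

Now let $r\le k-2$ and $N_r(G)=M$. Note that $M\ge\varphi(k-2)>0$. If $t=b$, then $a=t\ge a_0$, so $M=h(n)$ by (\ref{big}). As $G$ is $t$-connected, Lemma \ref{tconn} shows that
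\begin{equation}\label{tb}
\text{if $t=b$, then every extremal graph belongs to $\cH_n$.}
\end{equation}

Let $t>b$. If $a=b$, then $G\subseteq Q_n(b)$, and each vertex of the independent set $I_{n-k+2}$ is adjacent to the same $b$ vertices. Since $N_r(G)\ge f_n(b)$, the other $k-2$ vertices induce $T(k-2,m-1)$, and the $b$ vertices are adjacent if $b=2$ and $r=3$. Thus $G\in\cL_n$.

Let $a>b$. By Lemma \ref{convex},
\begin{equation}\label{drop}
\varphi(c-a)\le\varphi(c-b-1)<\varphi(c-b)\le M.
\end{equation}
Since $M\le f_n(a)$, this gives $\tau(a)>0$. So $\tau(t)>0$ and $r\le t+1$.

Suppose $a<a_0$. By (\ref{small}), the convex function $f_n$ attains its maximum on $[b,a_0]$ at an interior point, so $f_n(b)=f_n(b+1)=f_n(b+2)$. By the convexity of $\varphi$ and $\tau$,
\[
0=f_n(b+2)-2f_n(b+1)+f_n(b)\ge\tau(b+2)-\tau(b).
\]
Lemma \ref{convex} then gives $\tau(b)=\tau(b+1)=0$. So $f_n(b+1)<f_n(b)$ by (\ref{drop}), a contradiction.

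Thus $a\ge a_0$, and equality holds in (\ref{big}). Since $\ell\ge t+1\ge r$, the first $\ell$ vertices induce $T(\ell,m-1)$, which is $t$-connected. Since $\tau(t-1)<\tau(t)$, every later vertex has exactly $t$ earlier neighbors. Hence $G$ is $t$-connected, and $G\in\cH_n$ by Lemma \ref{tconn}. \qed

\medskip
We turn to the problems without a connectivity requirement. Put $e=b-1$ and $\kappa=k-1$. If $b=2$, we may restrict attention to connected graphs, because joining two components by an edge creates no cycle. The \emph{pieces} of a graph are its components if $b=1$ and its blocks if $b=2$. The \emph{weight} of a graph $B$ is $|B|-e$. The weights of the pieces of an $n$-vertex graph add up to $n-e$, and each $K_r$ lies in exactly one piece.

Conversely, any $(\cF\cup\{K_m\})$-free graphs of total weight $n-e$ can be assembled into such a graph of order $n$. We take their disjoint union if $b=1$, and we identify one vertex from each if $b=2$. So in an extremal graph, no set of pieces can be replaced by $(\cF\cup\{K_m\})$-free graphs with the same total weight and more copies of $K_r$.

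For $n\ge e$, write $n-e=q(\kappa-e)+s$ with $0\le s<\kappa-e$, and put
\[
U(n)=q\varphi(\kappa)+\varphi(s+e),\qquad \lambda=\varphi(\kappa)-(\kappa-e)\tau(t).
\]
The value $U(n)$ is attained by assembling $q$ copies of $T(\kappa,m-1)$ and one of $T(s+e,m-1)$. For $b=1$, this $\lambda$ is the one in Theorem \ref{FZC}. As $h_0$ is linear with slope $\tau(t)$,
\begin{equation}\label{diff}
U(n)-h_0(n)=q\lambda+\varphi(s+e)-h_0(s+e).
\end{equation}

\begin{lem}\label{compare}
{\rm(1)} $h_0(x)\le\varphi(x)$ for all $x\ge0$.

{\rm(2)} If $\eps>0$, then $\lambda\ge\eps$.

{\rm(3)} If $t>b$, $r\le\kappa$ and $n\ge k$, then $f_n(b)<\max\{U(n),h(n)\}$.
\end{lem}

\begin{proof}
(1) For $x\ge t$, the $K_m$-free graph $T(t,m-2)\vee I_{x-t}$ has $h_0(x)$ copies of $K_r$, and Lemma \ref{zykov} applies. For $x<t$, Lemma \ref{convex} gives $\varphi(x)\ge\varphi(t)-(t-x)\tau(t)\ge h_0(x)$.

(2) Here $\kappa=2t+2-e$, $m\ge t+3$ and $\eps=\tau(t+1)-\tau(t)$. We have $\rho(y)=y$ for $y\le t+1$, and $\rho(y)\ge y-1$ for $y\le2t+1$. Since $t\ge e+1$, the convexity of $\tau$ gives
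\[
\varphi(\kappa)=\sum_{y=e}^{2t+1-e}\tau(\rho(y))\ge\tau(t+1)+\sum_{y=e}^{2t-e}\tau(y)\ge\tau(t+1)+(2t+1-2e)\tau(t)=(\kappa-e)\tau(t)+\eps .
\]

(3) If $m=3$, then $r=2$ and $\varphi(k-2)=t(k-2-t)$. So $h(n)-f_n(b)=(t-b)(n-k+2)>0$.

Let $m\ge4$. The number $U(n)-\varphi(k-2)$ is the sum of the $n-k+2\ge2$ increments $U(y+1)-U(y)$ with $\kappa-1\le y<n$. These are the first terms of the periodic sequence
\[
\tau(\rho(\kappa-1)),\ \tau(\rho(e)),\ \tau(\rho(e+1)),\ \dots,\ \tau(\rho(\kappa-1)),\ \tau(\rho(e)),\ \dots
\]
We have $\rho(e)=b-1$, and $\rho(y)\ge b$ for $y\ge b$. Put $w=\rho(\kappa-1)$. Then $w\ge b+2$, since $\kappa-1\ge b+3$, and $\tau(w)>0$, since $r\le\kappa$. By Lemma \ref{convex},
\[
\tau(w)+\tau(b-1)>\tau(b+1)+\tau(b-1)\ge2\tau(b).
\]
Pair each term $\tau(\rho(e))$ with the term before it. There is at least one pair, and every unpaired term is at least $\tau(b)$. Hence $U(n)>\varphi(k-2)+(n-k+2)\tau(b)=f_n(b)$.
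\end{proof}

Call a piece \emph{full} if it is isomorphic to $T(\kappa,m-1)$, and \emph{large} if its order is at least $k$.

\begin{theo}\label{pieces}
Let $r\le\kappa$ and $n\ge k$. Let $G$ be an extremal graph for $\ex(n,K_r,\cF\cup\{K_m\})$, connected if $b=2$. Then the pieces of $G$ that are not full are as in one of the following.

{\rm(1)} They have total weight $s$. If $s+e\ge r$, they are a single $T(s+e,m-1)$, or, when $(b,m,s)=(2,3,2)$, two copies of $K_2$.

{\rm(2)} They are two copies of $T(\kappa-1,m-1)$, and $(m-1)\mid(\kappa-1)$.

{\rm(3)} There is exactly one of them, and it belongs to $\cH_x$ for some $x\ge k$.

\noindent Any graph as in {\rm(1)} or {\rm(2)} has $U(n)$ copies of $K_r$. Any graph as in {\rm(3)} with $j$ full pieces has $h(n)+j\lambda$ copies.
\end{theo}

\begin{proof}
By Lemma \ref{zykov}, a piece of order $y\le\kappa$ has $\varphi(y)$ copies of $K_r$, and it is $T(y,m-1)$ if $y\ge r$. In particular, pieces of order $\kappa$ are full.

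\medskip\noindent\textbf{Claim 1.} If $B$ is a large piece of order $x$, then $\tau(t)>0$ and $B\in\cH_x$.

\medskip
The graph $B$ is extremal among the $K_m$-free members of $\cG_x$, so $N_r(B)=\max\{f_x(b),h(x)\}$. Also $N_r(B)\ge U(x)\ge\varphi(\kappa)$. Suppose $\tau(t)=0$. Then $m>r\ge t+2$, so $\ell=c-t\le\kappa-1$. Thus $f_x(b)=\varphi(\kappa-1)$ and $h(x)=\varphi(\ell)$ are both less than $\varphi(\kappa)$, a contradiction. So $\tau(t)>0$, and $r\le t+1\le k-2$. If $t=b$, then $B\in\cH_x$ by (\ref{tb}). If $t>b$, then $B\notin\cL_x$ by Lemma \ref{compare}(3), and so again $B\in\cH_x$.

\medskip\noindent\textbf{Claim 2.} If $G$ has a large piece, then all its other pieces are full.

\medskip
Let the large piece have order $x$, and let another piece have order $y\ne\kappa$. Since $e<t$ and $\tau(t)>0$, we have
\begin{equation}\label{first}
\varphi(e)=0,\qquad\varphi(e+1)=\tau(e)<\tau(t).
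\end{equation}

Suppose $y<\kappa$. For $e\le z\le z_1=\min\{\kappa,x+y-\kappa\}$, the two pieces can be replaced by $T(z,m-1)$ and $H_{x+y-z}$; the latter is defined because $\kappa\ge t+2$. These two graphs have $g(z)=\varphi(z)+h(x+y-z)$ copies of $K_r$. The function $g$ is convex, and it is not constant, as $g(e+1)<g(e)$ by (\ref{first}). Since $e<y<z_1$, we get $g(y)<\max\{g(e),g(z_1)\}$, a contradiction.

Suppose $y\ge k$, and put $z=x+y-e$. By Lemma \ref{compare}(1) and (\ref{first}), $h_0(e)\le\varphi(e+1)-\tau(t)<0$. Hence
\[
h(x)+h(y)=h_0(z)+h_0(e)+2\eps<h_0(z)+2\eps .
\]
If $\eps=0$, the right side is $h(z)$. If $\eps>0$, it is at most $U(z)$, by (\ref{diff}), Lemma \ref{compare}(1),(2) and $z-e\ge2(\kappa-e)$. In either case the two pieces have a better replacement. This proves Claim 2.

\medskip
So (3) holds if $G$ has a large piece. Assume that it has none. Let the pieces that are not full have orders $y_1\ge\dots\ge y_i$, all strictly between $e$ and $\kappa$, and let their total weight be $Y-e$. If $Y<r$, then $Y=s+e$, and (1) holds. Let $Y\ge r$. Then $y_1\ge r$, since otherwise we could replace these pieces by $K_r$ and $Y-r$ copies of $K_{e+1}$. If $i=1$, then (1) holds. So let $i\ge2$.

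Call a multiset of integers in $[e,\kappa]$ \emph{optimal} if the Tur\'an graphs $T(y,m-1)$ of these orders $y$, together with the full pieces of $G$, assemble into an extremal graph. Thus $\{y_1,\dots,y_i\}$ is optimal.

\medskip\noindent\textbf{Claim 3.} If $y,y'$ are two members of an optimal multiset, $e<y'\le y<\kappa$ and $y\ge r$, then $y'=y$ and $(m-1)\mid y$. Replacing them by $y+1$ and $y-1$ gives another optimal multiset.

\medskip
Comparing with the pair $y+1,y'-1$, we get $\tau(\rho(y))\le\tau(\rho(y'-1))$. The left side is positive, so $\rho(y)=\rho(y'-1)$ by Lemma \ref{convex}. This happens only if $y'=y$ and $(m-1)\mid y$, and then the replacement does not change the count. This proves Claim 3.

By Claim 3, all of $y_1,\dots,y_i$ are equal to some multiple $y$ of $m-1$. Replace two of them by $y+1$ and $y-1$. If $i\ge3$, the new multiset violates Claim 3: use the pair $y+1,y$ if $y+1<\kappa$, and otherwise the pair $y,y-1$, noting that $\kappa-2>e$. So $i=2$, and Claim 3 for the pair $y+1,y-1$ forces $y+1=\kappa$ or $y-1=e$. The first alternative is (2). In the second, $y\ge r$ gives $b=y=2$ and $m=3$, which is the exception in (1).

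Finally, the counts are immediate for (1) and (3). For (2), note that $2\varphi(\kappa-1)=\varphi(\kappa)+\varphi(\kappa-2)$ when $(m-1)\mid(\kappa-1)$.
\end{proof}

For $b=2$, every disconnected extremal graph is obtained from a connected one by deleting bridges, and such graphs occur only for $r\ge3$.

\medskip\noindent\textbf{Proof of Theorems \ref{gen} and \ref{cyc}(2).}
The value claimed is $\max\{U(n),h(n)\}$, and both terms are attained. If $r\ge k$, no $\cF$-free graph contains $K_r$, and there is nothing to prove. Let $r\le\kappa$. By Theorem \ref{pieces}, the maximum is $U(n)$ or $h(n)+j\lambda$ for some $0\le j\le q-1$. If $\lambda\le0$, then $h(n)+j\lambda\le h(n)$. If $\lambda\ge0$, then $\lambda\ge\eps$ by Lemma \ref{compare}(2). So (\ref{diff}) and Lemma \ref{compare}(1) give
\begin{equation}\label{last}
U(n)-\big(h(n)+j\lambda\big)=(q-j)\lambda-\eps+\varphi(s+e)-h_0(s+e)\ge0 .
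\end{equation}
This proves the formulas. For $b=1$, the three outcomes of Theorem \ref{pieces} are the three families of Theorem \ref{gen}, and all their members are $\{P_k,K_m\}$-free. \qed

\medskip
It remains to verify Remark 1, where $b=1$. Its first statement is (\ref{last}) with $j=0$. If $\lambda<0$, then $\eps=0$. The convex function $\varphi-h_0$ takes the values $-h_0(0)$ at $0$ and $\lambda-h_0(0)$ at $\kappa$. Hence (\ref{diff}) gives $U(n)-h(n)\le q\lambda-h_0(0)$, which is the second statement.

\begin{remark}
The proof also settles the version with a minimum degree condition. Let $b\le d\le t$. Among the $K_m$-free graphs $G\in\cG_n$ with $\delta(G)\ge d$, the maximum of $N_r(G)$ is $\max\{f_n(d),h(n)\}$ if $d\le c-\ell$, and $h(n)$ otherwise. Indeed, the last vertex of the ordering in Theorem \ref{order} shows that $a\ge d$, so {\rm(\ref{big})} and {\rm(\ref{small})} apply with $d$ in place of $b$. The graph $H_n$ has minimum degree $t$. If $d\le c-\ell$, then $T(c-d,m-1)$ is $t$-connected and contains an induced $T(d,m-2)$. Joining $n-c+d$ new vertices to this subgraph gives a $K_m$-free subgraph of $Q_n(d)$ that attains $f_n(d)$.
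\end{remark}

\end{document}
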